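\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\type}{\mathcal{L}}
\newcommand{\fam}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A superlinear lower bound for untangling polygonal unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polygonal knots, elementary moves, unknot, skew lines, depth cycles}
\subjclass{57K10, 52C35, 68U05}

\begin{abstract}
We construct unknotted polygons with $n$ edges which cannot be reduced to a
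triangle in fewer than $cn^{3/2}$ elementary moves. No restriction is placed
on the intermediate polygons, and there are similar examples in every link
type. The obstruction is a count modulo two of sextuples of edges which are
interlocked like the edges of a twisted tetrahedron. Every exponent below
$3/2$ is attained by unknots whose vertices are integer points of polynomial
size. Finally, we show that $3/2$ is the exact exponent for the problem of
making every edge of a polygon horizontal or vertical.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The combinatorial theory of knots, as founded by Alexander and Briggs
\cite{AB27} and Reidemeister \cite{Re27}, rests on one operation. An
\emph{elementary move} slides a polygon across a triangle which the rest of
the polygon avoids, and a polygon is unknotted when a sequence of such moves
turns it into a triangle. Hass and Lagarias \cite{HL01} used normal surfaces to
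bound the length of this sequence by an exponential function, and their
constants were improved by Suh \cite{Su10}. For Reidemeister moves, which act
on diagrams, there are good estimates on both sides. Lackenby proved polynomial
upper bounds \cite{La15,La26}, and Hass and Nowik found diagrams of the unknot
which need quadratically many moves \cite{HN10}.

Lower bounds for elementary moves have lagged behind. Reducing $n$ edges to
three takes at least $n-3$ moves, and we know of no earlier bound for the unknot
which is better than linear. The theorem of Hass and Nowik does not supply one,
because a single triangle can sweep over quadratically many crossings. Hass,
Snoeyink and Thurston found unknots all of whose embedded spanning disks have
exponentially many triangles \cite{HST03}, but the triangles used by a sequence
of moves need not form an embedded disk. This leaves a basic question.

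\begin{question}\label{Q:linear}
Can every unknotted polygon with $n$ edges be transformed into a triangle by
$O(n)$ elementary moves?
\end{question}

We show that the answer is no. For all large $n$ there is an unknotted polygon
with at most $n$ edges which requires at least
\[
10^{-7}\,n^{3/2}
\]
moves (Corollary~\ref{C:unknot}). In fact this many moves are needed just to
reach a \emph{level} polygon, one whose edges are all horizontal or vertical for
some choice of vertical direction. In that form the bound holds in every link
type (Theorem~\ref{T:main}), and it is optimal up to a power of $\log n$
(Theorem~\ref{T:sharp}). The phenomenon does not depend on exponentially small
features. For each $\alpha<3/2$, some unknots with integer coordinates of size
$n^{O(1)}$ require $n^{\alpha}$ moves (Theorem~\ref{T:small}).

The obstruction is as follows. Twist the six edges of a regular tetrahedron
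slightly, so that they become disjoint, and extend them to long segments. Each
segment then passes through a small window framed by the four adjacent ones. We
call six edges of a polygon in this position a \emph{lock}. If a large triangle
has one of the six as a side and avoids the other five, then a second side of
the triangle must pass through the same window. A move can therefore nudge a
lock, or create or cancel locks in pairs, but it cannot remove a single lock
unless it has a vertex nearby. Repeated nudges can enlarge a lock until it comes
apart, but this takes very many moves. Now $n$ segments can form on the order of
$n^{3/2}$ locks at well separated places, while a move creates at most one
vertex.

In Section~\ref{S:lines} we fix conventions and study lines near the twisted
tetrahedron. In Section~\ref{S:locks} we define the parity $\nu_\delta$ of the
number of locks of size at most $\delta$, and find a scale $\delta$ at which it
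is preserved by a whole sequence of moves. The examples are built in
Section~\ref{S:examples}, and the upper bound is proved in
Section~\ref{S:depth}.

Several ingredients come from earlier work. The twisted tetrahedron is due to
Snoeyink and Stolfi \cite{SS94}, who used it to give six convex bodies which
cannot be separated by translation. Perturbing a grid of lines to get $n^{3/2}$
local obstructions is the standard lower bound construction for cutting depth
cycles; see Chazelle et al.\ \cite{CEG92} and Aronov and Sharir \cite{AS18}.
Making an unknot from a braid followed by its inverse is a device used in
\cite{HST03}. Invariants which count tuples of strands in a prescribed mutual
position are familiar from Gauss diagram formulas \cite{PV94} and from the
quadrisecant formula of Budney, Conant, Scannell and Sinha \cite{BCSS05}. Our
lower bounds are proved here in full. The upper bound uses the main theorem of
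\cite{AS18}.

\section{Elementary moves and nearly concurrent lines}\label{S:lines}

Seen from far away, a small lock looks like six lines through one point. In this
section we set up coordinates for such configurations and record the few
computations which are needed later.

\subsection{Elementary moves}

A \emph{polygonal link} is a finite union of disjoint simple closed polygons in
$\R^3$, with specified vertices. Consecutive edges may be collinear.

\begin{definition}
Two polygonal links differ by an \emph{elementary move} if one is obtained from
the other by replacing an edge $AB$ with two edges $AC$ and $CB$, where the
convex hull of $A,B,C$ meets the remaining edges only in $A$ and $B$. We call
$A,B,C$ the \emph{corners} of the move and $AB,AC,CB$ its \emph{sides}.
\end{definition}

The point $C$ may lie on $AB$, so subdividing an edge is a move. Each move of
\cite{HL01} is a composite of at most two of ours, and conversely. Note that a
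move creates at most one new vertex and at most two new edges.

\begin{definition}
A polygonal link is \emph{level} if there is a direction to which each of its
edges is either parallel or perpendicular.
\end{definition}

Triangles, planar polygons and links in the cubic lattice are level. In
particular, every link type has a level representative.

\subsection{The twisted tetrahedron}

Fix an integer $q\geq 1000$, and put
\[
\tau=1/q,\qquad \kappa=1+\tau,\qquad \Lambda=1+600\tau<2 .
\]

\begin{definition}
The \emph{twisted tetrahedron} consists of the lines $\ell_i=c_i+\R u_i$, where
\begin{align*}
c_1&=(0,0,1), & u_1&=(1,\kappa,0), & c_2&=(0,0,-1), & u_2&=(1,-\kappa,0),\\
c_3&=(1,0,0), & u_3&=(0,1,\kappa), & c_4&=(-1,0,0), & u_4&=(0,1,-\kappa),\\
c_5&=(0,1,0), & u_5&=(\kappa,0,1), & c_6&=(0,-1,0), & u_6&=(-\kappa,0,1).
\end{align*}
The pairs of indices $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ are \emph{opposite}, and
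the other twelve pairs are \emph{adjacent}.
\end{definition}

For $\kappa=1$ these lines would carry the edges of a regular tetrahedron. The
rotations $(x,y,z)\mapsto(z,x,y)$ and $(x,y,z)\mapsto(x,-y,-z)$ generate a group
which permutes the six pairs $(c_i,\pm u_i)$ transitively and preserves
adjacency. For adjacent $i,j$ let $s_{ij}=s_{ji}$ be the sign of
$\ip{c_i-c_j}{u_i\times u_j}$, and let
\[
n_{ij}=s_{ij}\,u_i\times u_j=-n_{ji}.
\]

\begin{lemma}\label{L:tetra}
The twisted tetrahedron has the following properties.
\begin{enumerate}
\item $|\ip{c_i-c_j}{u_i\times u_j}|$ equals $\kappa^2-1$ for adjacent pairs and
$4\kappa$ for opposite pairs.
\item $\sum_j n_{ij}=2(\kappa^2-1)c_i$, the sum being over the $j$ adjacent to
$i$.
\item If $x\perp u_i$ and $|\ip{x}{n_{ij}}|\leq b$ for all $j$ adjacent to $i$,
then $|x|\leq\sqrt2\,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Of the two vectors $\pm u_i\times u_j$, the vector $n_{ij}$ is the one having
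positive inner product with $c_i-c_j$. This description is respected by the
symmetries, so we may take $i=1$. We compute $u_1\times u_2=(0,0,-2\kappa)$ and
\begin{align*}
n_{13}&=(-\kappa^2,\kappa,-1), & n_{14}&=(\kappa^2,-\kappa,-1),\\
n_{15}&=(-\kappa,1,\kappa^2), & n_{16}&=(\kappa,-1,\kappa^2).
\end{align*}
This gives (1) and (2). The vectors $n_{13}+n_{14}=(0,0,-2)$ and
$n_{14}-n_{13}=2\kappa(\kappa,-1,0)$ form an orthogonal basis of $u_1^\perp$, and
both have length at least $2$. This gives (3).
\end{proof}

\subsection{Lines near the axes}

Let $\sigma_i(x)=\ip{x}{u_i}/|u_i|^2$. A line $m$ which is not perpendicular to
$u_i$ can be written in exactly one way as
\[
m=\{\,p+s(u_i+w) : s\in\R\,\},\qquad p,w\perp u_i ,
\]
and the parameter $s$ of a point is its value under $\sigma_i$.

\begin{definition}
We call $p$ the \emph{offset} and $w$ the \emph{tilt} of $m$ with respect to
$u_i$, and we put $d_i(m)=\max(|p|,|w|)$. If $\sigma_i$ takes both of the values
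$-1$ and $1$ on a segment $e$, we let $d_i(e)$ be the value of $d_i$ on the line
containing $e$. For all other lines and segments, $d_i=\infty$.
\end{definition}

\begin{lemma}\label{L:axes}
Let $m_1,\ldots,m_6$ be lines with $d_i(m_i)\leq 2\tau$.
\begin{enumerate}
\item Every $x\in m_i$ satisfies $|x|\leq 2\max(1,|\sigma_i(x)|)$.
\item No two of the lines are parallel, and no five are parallel to one plane.
\item If $x\in m_i\cap m_j$ with $i\neq j$, then $|x|<1$. In particular
$|\sigma_i(x)|<1$ and $|\sigma_j(x)|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_i,w_i$ be the offset and tilt of $m_i$, and let $v_i=u_i+w_i$. Then $v_i$
is within $3\tau\leq 0.003$ of the vector $u_i^0$ obtained from $u_i$ by setting
$\kappa=1$. Thus $|v_i|\leq 3/2$, and (1) follows.

The lines $\R u_i^0$ meet at angles of $60^\circ$ or $90^\circ$, so the lines
$\R v_i$ meet at angles greater than $30^\circ$. Any five indices include an
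opposite pair. The vectors $u_i^0$ belonging to that pair and to any third index
have determinant $\pm2$, and replacing them with the $v_i$ changes the
determinant by less than $1$. This proves (2).

If $x=p_i+sv_i$ lies on $m_j$, then $sv_i$ is within $|p_i|+|p_j|\leq4\tau$ of
$\R v_j$. By the bound on angles $|sv_i|\leq 8\tau$, and so $|x|\leq10\tau<1$.
\end{proof}

\section{Counting locks}\label{S:locks}

We now define our invariant. The polygons in a sequence of moves may send any
number of edges through a lock, and we make no attempt to follow these edges
individually. We count all locks which they form.

\subsection{Definition of $\nu_\delta$}

Let $m_1,\ldots,m_6$ be lines with $d_i(m_i)\leq2\tau$, having offsets $p_i$ and
tilts $w_i$. The \emph{gap} of an adjacent pair is
\[
G_{ij}=G_{ji}=s_{ij}\,\ip{p_i-p_j}{(u_i+w_i)\times(u_j+w_j)} .
\]
Since the two lines are not parallel, $G_{ij}$ vanishes exactly when they meet.
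Its sign records the side on which one line passes the other.

\begin{definition}
Let $0<\delta\leq2\tau$. A \emph{$\delta$-lock} is an ordered sextuple
$(m_1,\ldots,m_6)$ of lines such that $d_i(m_i)\leq\delta$ for all $i$ and all
twelve gaps are positive. A sextuple $(e_1,\ldots,e_6)$ of segments is a
$\delta$-lock if $d_i(e_i)\leq\delta$ for all $i$ and their lines form a
$\delta$-lock. For a polygonal link $K$, let $\nu_\delta(K)\in\Z/2$ be the parity
of the number of $\delta$-locks formed by edges of $K$.
\end{definition}

For example, if $0<\eps\leq\delta$ then the scaled lines
$\eps\ell_i=\eps c_i+\R u_i$ form a $\delta$-lock, with all gaps equal to
$\eps(\kappa^2-1)$.

\begin{lemma}\label{L:level}
If $K$ is level then $\nu_\delta(K)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:axes}(2), at most one segment of a lock is vertical and at most
four are horizontal. Hence $K$ has no locks.
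\end{proof}

The next lemma says that the windows of a lock are small compared with
$\delta$, however the lock has been deformed. The reason is that the twelve
gaps are positive and their sum nearly vanishes.

\begin{lemma}\label{L:tight}
If two $\delta$-locks of lines differ only in their $i$th lines, then the offsets
$p_i$ and $p_i'$ of those lines satisfy $|p_i-p_i'|\leq300\tau\delta$.
\end{lemma}

\begin{proof}
For a $\delta$-lock and an adjacent pair $\{j,k\}$, let
$L_{jk}=\ip{p_j-p_k}{n_{jk}}$. As $|u_j|\leq3/2$ and $\delta\leq2\tau$,
\[
|G_{jk}-L_{jk}|\leq 2\delta\,(3\delta+\delta^2)\leq7\delta^2\leq14\tau\delta .
\]
Thus $L_{jk}>-14\tau\delta$. Summing over the twelve adjacent pairs and using
Lemma~\ref{L:tetra}(2), we get
\[
\sum_{\{j,k\}}L_{jk}=2(\kappa^2-1)\sum_{j=1}^6\ip{p_j}{c_j}\leq26\tau\delta .
\]
Hence each $L_{jk}$ is at most $(26+11\cdot14)\tau\delta=180\tau\delta$. These
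bounds hold for both of the given locks. Subtracting, we find
$|\ip{p_i-p_i'}{n_{ij}}|\leq194\tau\delta$ for each $j$ adjacent to $i$, and
Lemma~\ref{L:tetra}(3) completes the proof.
\end{proof}

\subsection{$\nu_\delta$ is preserved by distant moves}

\begin{lemma}\label{L:slide}
Let $\delta\leq\tau$, and let $T$ be the convex hull of three points $P,Q,S$,
each of norm at least $10$. Let $(e_1,\ldots,e_6)$ be a $\delta$-lock of segments
with $e_i=PQ$, and suppose that the other five segments do not meet $T$ inside
the open unit ball. Then one of the segments $PS$ and $QS$ gives a
$\Lambda\delta$-lock when it is substituted for $e_i$, and the other has
$d_i=\infty$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_i$. The numbers $\sigma(P)$ and $\sigma(Q)$ have opposite
signs and absolute value at least $1$. Exchanging $P$ and $Q$ if necessary, we
may assume $\sigma(Q)\sigma(S)\geq0$. Then $d_i(QS)=\infty$.

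We sweep across $T$ by segments issuing from $P$. For $0\leq\lambda\leq1$ let
$Y_\lambda=(1-\lambda)Q+\lambda S$, and let $m(\lambda)$ be the line through $P$
and $Y_\lambda$. As $\sigma(Y_\lambda)\neq\sigma(P)$, this line has an offset
$p(\lambda)$ and a tilt $w(\lambda)$ with respect to $u_i$, both continuous in
$\lambda$. We make two claims about any $\lambda$ for which
$d_i(m(\lambda))\leq2\delta$.

The first is that $|\sigma(Y_\lambda)|>1$, so that the segment $PY_\lambda$
contains every point of $m(\lambda)$ with $|\sigma|\leq1$. Suppose not. Then
$|Y_\lambda|\leq2$ by Lemma~\ref{L:axes}(1). The same lemma applied to the line
$PQ$ gives
\[
(1-\lambda)|Q|\leq2(1-\lambda)|\sigma(Q)|\leq2|\sigma(Y_\lambda)|\leq2 .
\]
It follows that $\lambda|S|\leq|Y_\lambda|+(1-\lambda)|Q|\leq4$. This contradicts
$(1-\lambda)|Q|+\lambda|S|\geq10$.

The second is that $m(\lambda)$ misses the line of $e_j$ for each $j\neq i$. By
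Lemma~\ref{L:axes}(3), a common point would lie in the open unit ball and have
$|\sigma_i|<1$ and $|\sigma_j|<1$. It would therefore lie on $e_j$ and, by the
first claim, on $PY_\lambda\subset T$. This is excluded by hypothesis.

Now let $\lambda_0\in[0,1]$ be the largest number such that
$d_i(m(\lambda))\leq2\delta$ throughout $[0,\lambda_0]$. By the second claim no
gap vanishes on this interval, so $m(\lambda_0)$ forms a $2\delta$-lock with the
other five lines. Lemma~\ref{L:tight}, applied with $2\delta$, gives
$|p(\lambda_0)-p(0)|\leq600\tau\delta$. Since
$P=p(\lambda)+\sigma(P)(u_i+w(\lambda))$ for all $\lambda$, and
$|\sigma(P)|\geq1$, the same bound holds for $|w(\lambda_0)-w(0)|$. Therefore
\[
d_i(m(\lambda_0))\leq\Lambda\delta<2\delta .
\]
By continuity $\lambda_0=1$. The first claim now shows that
$d_i(PS)=d_i(m(1))\leq\Lambda\delta$, and we have seen that the gaps are
positive.
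\end{proof}

The proof does not require $P$, $Q$ and $S$ to span a plane, so it covers
subdivisions as well.

\begin{proposition}\label{P:invariance}
Let $\delta\leq\tau$, and let $K$ and $K'$ differ by an elementary move whose
corners have norm at least $10$. Suppose that for no side $e$ of the move and no
index $i$ does $d_i(e)$ lie in $(\delta,\Lambda\delta]$. Then
$\nu_\delta(K)=\nu_\delta(K')$.
\end{proposition}

\begin{proof}
We show that the number of $\delta$-locks of $K$ plus the number of
$\delta$-locks of $K'$ is even. A lock made of edges common to $K$ and $K'$ is
counted twice. Any two sides of the move share a corner, so by
Lemma~\ref{L:axes}(3) no lock has sides in two of its six positions. Every
remaining lock thus has a side in one position $i$ and common edges in the other
five. It is counted once, because each side is an edge of just one of $K$ and
$K'$.

Fix $i$ and the five common edges. These edges can meet the triangle of the move
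only at its corners. If some side completes them to a $\delta$-lock, then by
Lemma~\ref{L:slide} a second side completes them to a $\Lambda\delta$-lock, and
the third has $d_i=\infty$. By our assumption on the values of $d_i$, the second
lock is a $\delta$-lock too. So the number of sides which complete the five edges
to a $\delta$-lock is $0$ or $2$.
\end{proof}

For a sequence of moves, a suitable $\delta$ is supplied by the pigeonhole
principle.

\begin{theorem}\label{T:persist}
Let $K_0,\ldots,K_t$ be polygonal links, each differing from the previous one by
an elementary move, and let $K_0$ have at most $n$ edges. Suppose that $\eps>0$
satisfies $\eps\Lambda^{6(n+2t)}\leq\tau$, that $\nu_\delta(K_0)=1$ for all
$\delta\in[\eps,\tau]$, and that $K_t$ is level. Then some $K_s$ has a vertex of
norm less than $10$.
\end{theorem}

\begin{proof}
At most $n+2t$ segments $e$ occur as edges in the sequence, so there are at most
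$b=6(n+2t)$ values $d_i(e)$. One of the $b+1$ disjoint intervals
$(\eps\Lambda^k,\eps\Lambda^{k+1}]$, where $0\leq k\leq b$, contains none of
them. Let $\delta=\eps\Lambda^k$ for such a $k$, so that
$\eps\leq\delta\leq\tau$. If all vertices had norm at least $10$,
Proposition~\ref{P:invariance} would apply to every move and give
$\nu_\delta(K_t)=1$. This contradicts Lemma~\ref{L:level}.
\end{proof}

\section{Examples}\label{S:examples}

Theorem~\ref{T:persist} charges one new vertex to each small lock. In this
section we arrange for every edge to take part in many locks at once, while
keeping control of the link type.

\subsection{Polygons with prescribed locks}

For $0<\eps\leq\tau^2$, let $\fam$ be the family of all lines $g+\eps\ell_i$ with
$g\in20\Z^3$ and $1\leq i\leq6$.

\begin{lemma}\label{L:family}
Distinct members of $\fam$ are disjoint. The only member $m$ with
$d_i(m)\leq\tau$ is $\eps\ell_i$.
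\end{lemma}

\begin{proof}
Members with the same index are equal or disjoint, being parallel. If
$g+\eps\ell_i$ meets $g'+\eps\ell_j$ with $i\neq j$, then
\[
\ip{g-g'}{u_i\times u_j}+\eps\ip{c_i-c_j}{u_i\times u_j}=0 .
\]
The vectors $qu_i$ are integral, so the first term lies in $20\tau^2\Z$. By
Lemma~\ref{L:tetra}(1) the second is nonzero and has absolute value less than
$5\tau^2$. This is a contradiction.

Suppose that $m\in\fam$ has $d_i(m)\leq\tau$. By Lemma~\ref{L:axes}(2), $m$ is
not parallel to $\R u_j$ for any $j\neq i$. So $m=g+\eps\ell_i$ for some $g$, and
its offset is $g^\perp+\eps c_i$, where $g^\perp$ is the component of $g$
perpendicular to $u_i$. We have $|g^\perp|=|g\times u_i|/|u_i|$ and
$g\times u_i\in20\tau\Z^3$. Thus either $|g^\perp|\geq10\tau$, which makes the
offset too large, or $g^\perp=0$ and $m=\eps\ell_i$.
\end{proof}

Let $\Gamma$ be a nonempty finite set of points whose coordinates are positive
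multiples of $20$. Let $N(\Gamma)$ be the number of distinct lines $g+\R u_i$
with $g\in\Gamma$ and $1\leq i\leq6$.

\begin{proposition}\label{P:build}
For each link type $\type$ there is a constant $k_\type$, equal to zero for the
unknot, with the following property. Let $n=3N(\Gamma)+4+k_\type$, and suppose
that
\begin{equation}\label{E:eps}
0<\eps\leq\tau^2,\qquad \eps\Lambda^{6(n+2|\Gamma|)}\leq\tau .
\end{equation}
Then some polygonal link $K$ of type $\type$ with at most $n$ edges cannot be
made level in fewer than $|\Gamma|$ elementary moves.

Suppose further that $\type$ is the unknot, that $1/\eps$ is an integer, and that
the coordinates of the points of $\Gamma$ are at most $X$. Then the coordinates
of the vertices of $K$ are integer multiples of $\eps/(2q+1)$ and have absolute
value $O(qX)$.
\end{proposition}

\begin{proof}
Let $h(x,y,z)=x+y+z$ and $H=60+\max_\Gamma h$. The open balls of radius $10$
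about the points of $\Gamma$ are disjoint and lie in the slab $0<h<H$. Take the
$N(\Gamma)$ lines $g+\eps\ell_i$ with $g\in\Gamma$. If their number is odd, add
the line $\eps\ell_1$, which is not among them. We now have an even number
$N\leq N(\Gamma)+1$ of disjoint lines from $\fam$.

As $h(qu_i)$ is $2q+1$ or $-1$, each line crosses the slab in a segment $a_kb_k$
with $h(a_k)=0$ and $h(b_k)=H$. Number these segments so that some linear
function is strictly increasing on $a_1,\ldots,a_N$. Then the path
$a_1a_2\cdots a_N$ in the plane $h=0$ is simple. Use $(x,y,h)$ as coordinates,
and let $a_k'$ be the image of $a_k$ under the reflection $h\mapsto2H-h$. The $N$
strands $a_kb_ka_k'$ are disjoint. Join $a_k'$ to $a_{k+1}'$ for odd $k$, join
$a_k$ to $a_{k+1}$ for even $k<N$, and join $a_1$ and $a_N$ to the point $o$ with
$x=y=0$ and $h=-1$. The result is a simple closed polygon $K$ with $3N+1$ edges.

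We check that $K$ is unknotted. The $k$th strand is the graph of a function
\[
h\longmapsto \xi_k+\min(h,2H-h)\,\eta_k,\qquad 0\leq h\leq2H,
\]
with $\xi_k,\eta_k\in\R^2$. Replace the minimum by $\min(h,2H-h,r)$, and let $r$
decrease from $H$ to $0$. At every height and for every $r$, the $N$ points are
distinct, since they are the positions of the original strands at one common
height. This is an isotopy of braids, fixing the endpoints, which ends at the
parallel segments $a_ka_k'$. Next, for odd $k$, push the arc
$a_ka_k'a_{k+1}'a_{k+1}$ across its parallelogram onto $a_ka_{k+1}$. What remains
is the boundary of the cone from $o$ over the simple path $a_1\cdots a_N$, and
this cone is an embedded disk. For another link type $\type$, replace a short
piece of the edge $oa_1$ by a small copy of a fixed two-ended polygonal tangle
with closure $\type$, lying in $h<0$. This adds a number $k_\type$ of edges which
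depends only on $\type$.

None of our balls contains a vertex of $K$. The only edges which can meet them
are the $a_kb_k$, and each of these contains the whole intersection of its line
with the slab. Fix $g\in\Gamma$ and translate by $-g$, which preserves $\fam$. An
edge with $d_i\leq\tau$ meets the unit ball, so by Lemma~\ref{L:family} there is
exactly one such edge for each $i$, and it lies on $\eps\ell_i$. Hence
$\nu_\delta(K-g)=1$ for all $\delta\in[\eps,\tau]$.

Suppose that $t<|\Gamma|$ moves make $K$ level. By \eqref{E:eps} and
Theorem~\ref{T:persist}, a vertex appears at some stage in each of the
$|\Gamma|$ balls. But $t$ moves create at most $t$ vertices, a contradiction.

For the last statement, return to the coordinates $(x,y,z)$. Each $a_k$ and $b_k$
has the form $g+\eps c_i+s\,qu_i$ with $g\in\Gamma\cup\{0\}$. Solving $h=0$ or
$h=H$ shows that $s$ is an integer multiple of $\eps/(2q+1)$ with
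$|s|\leq H+1=O(X)$. The other vertices are $a_k'=a_k+(0,0,2H)$ and $o=(0,0,-1)$.
\end{proof}

\subsection{The cubical grid}

It remains to choose $\Gamma$ so that $N(\Gamma)$ is much smaller than
$|\Gamma|$.

\begin{theorem}\label{T:main}
For every link type $\type$ and all sufficiently large $n$, there is a polygonal
link of type $\type$ with at most $n$ edges which cannot be made level in fewer
than $10^{-7}n^{3/2}$ elementary moves.
\end{theorem}

\begin{proof}
Take $q=1000$, $M=\lfloor\sqrt n/200\rfloor$ and
$\Gamma=20\cdot\{1,\ldots,M\}^3$. A line parallel to $u_1$ is determined by the
values of $z$ and $(q+1)x-qy$ on it, and a line parallel to $u_2$ by the values
of $z$ and $(q+1)x+qy$. On $\Gamma$, the function $z$ takes $M$ values, and each
of the other two takes at most $(2q+1)M$. The remaining directions are obtained
by permuting coordinates, so $N(\Gamma)\leq12006M^2$. For large $n$ we have
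\[
3N(\Gamma)+4+k_\type\leq40000M^2\leq n,\qquad
|\Gamma|=M^3\geq10^{-7}n^{3/2}.
\]
Apply Proposition~\ref{P:build} with any $\eps$ small enough to satisfy
\eqref{E:eps}.
\end{proof}

Since a triangle is level, this answers Question~\ref{Q:linear}.

\begin{corollary}\label{C:unknot}
For all sufficiently large $n$, there is an unknotted polygon with at most $n$
edges which cannot be transformed into a triangle in fewer than $10^{-7}n^{3/2}$
elementary moves.
\end{corollary}

\subsection{Unknots with small coordinates}

In the last proof $\eps$ was exponentially small. We can avoid this by taking $q$
large, so that $\Lambda$ is close to $1$ and locks grow slowly. The vectors
$qu_i$ are then too long for a cubical grid, and we use a generalized arithmetic
progression in its place.

\begin{theorem}\label{T:small}
For every $\alpha<3/2$ there is a $\beta$ such that the following holds for all
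sufficiently large $n$. Some unknotted polygon with at most $n$ edges, whose
vertices have integer coordinates of absolute value at most $n^\beta$, cannot be
made level in fewer than $n^\alpha$ elementary moves. In particular, it needs at
least $n^\alpha$ moves to become a triangle.
\end{theorem}

\begin{proof}
Fix an integer $D\geq1$ with $(3D+3)/(2D+3)>\alpha$. For a large integer $W$ put
$q=W^{3D+4}$ and $\eps=\tau^2$, and let
\[
E=\Bigl\{\,1+\sum_{k=0}^{D}x_kq^k \;:\; x_k\in\{0,\ldots,W-1\}\Bigr\},
\qquad \Gamma=20\cdot E^3 .
\]
Then $|E|=W^{D+1}$ and $|\Gamma|=W^{3D+3}$. If $x,y\in E$ have digits $x_k$ and
$y_k$, then up to an additive constant
\[
(q+1)x\pm qy=\sum_{k=0}^{D+1}(x_k+x_{k-1}\pm y_{k-1})\,q^k ,
\]
where digits with index $-1$ or $D+1$ are zero. Each coefficient takes at most
$3W$ values. Counting lines as in the proof of Theorem~\ref{T:main}, we get
\[
N(\Gamma)\leq6\,W^{D+1}(3W)^{D+2}.
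\]
Thus $n_W=3N(\Gamma)+4$ is at most $CW^{2D+3}$, where $C\geq1$ depends only on
$D$. Moreover
\[
\Lambda^{6(n_W+2|\Gamma|)}\leq\exp\bigl(3600\,(n_W+2|\Gamma|)/q\bigr),
\]
and the right side tends to $1$ as $W\to\infty$. So \eqref{E:eps} holds for large
$W$.

Proposition~\ref{P:build} gives an unknot with at most $CW^{2D+3}$ edges which
needs at least $W^{3D+3}$ moves to become level. We may take $X=20q^{D+1}$ there.
Scaling by $q^2(2q+1)$ does not affect the number of moves, and it makes the
coordinates integers of size $O(q^{D+5})$. Given $n$, take the largest $W$ with
$CW^{2D+3}\leq n$. Then $q\leq n^{3D+4}$, and $W^{3D+3}\geq n^\alpha$ once $n$ is
large.
\end{proof}

\section{Depth cycles and sharpness of the exponent}\label{S:depth}

We end by showing that Theorem~\ref{T:main} is nearly optimal. The tool is a
theorem on cutting lines so that the pieces can be sorted by height. One piece
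\emph{passes below} another if some vertical line meets both, and meets the first
at a lower point.

\begin{theorem}[Aronov and Sharir {\cite[Theorem 2.1]{AS18}}]\label{T:AS}
There is a constant $\gamma$ with the following property. Consider $n$ disjoint
non-vertical lines in $\R^3$ such that, in the vertical projection, no two are
parallel and no three are concurrent. They can be cut at
$O(n^{3/2}\log^\gamma n)$ points so that the relation of passing below has no
cycles on the resulting pieces.
\end{theorem}

\begin{theorem}\label{T:sharp}
Every polygonal link with $n$ edges can be made level by
$O(n^{3/2}\log^\gamma n)$ elementary moves. Hence, in each link type, the number
of moves needed in the worst case to make a link with at most $n$ edges level is
$n^{3/2+o(1)}$.
\end{theorem}

\begin{proof}
Choose the vertical direction so that the link $K$ has a regular projection. That
is, no edge is vertical, and the only multiple points are transverse double
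points away from the vertices. If we shorten the edges slightly and then perturb
them independently, their lines satisfy the hypotheses of Theorem~\ref{T:AS}.
For a small perturbation the crossings are unchanged, as are their order along
each edge and the choice of upper strand at each.

We may therefore transfer the cuts to $K$. A cut exactly at a crossing is
replaced by two cuts, one on each side; the piece between them has just one
crossing and so lies on no cycle. Cutting also at the vertices, we divide $K$
into $r=O(n^{3/2}\log^\gamma n)$ segments among which passing below has no
cycles.

In the interior of each segment choose a closed subsegment, called a \emph{bar},
whose interior contains all the crossings of that segment. Make the ends of the
bars into vertices, using $2r$ moves. The rest of $K$ consists of $r$ connecting
arcs, each having one or two edges and no crossings. Number the bars so that each
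comes after all those which pass over it, and choose heights $z_1>\cdots>z_r$
above $K$.

For $k=1,\ldots,r$ in turn, push the $k$th bar across the vertical trapezoid
between it and the height $z_k$. This replaces the bar by one horizontal and two
vertical edges. The trapezoid meets the current link only in the bar, because the
bars which passed over it have already been raised higher than $z_k$, and those
which pass below it have not yet moved. So the push takes two moves.

Finally, push each connecting arc straight down to a horizontal plane below $K$.
The strip which it sweeps consists of one or two trapezoids. It meets the link
only in the arc, since the arc has no crossings and the vertical edges at its
ends point upward. This takes at most four moves for each arc. All edges are now
horizontal or vertical, and we have used at most $8r$ moves. The matching lower
bound is Theorem~\ref{T:main}.
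\end{proof}

\begin{remark}
We have not determined the exponent for the full problem of reaching a triangle,
only shown that it is at least $3/2$. By Theorem~\ref{T:sharp}, a lower bound
with a larger exponent would imply a superlinear lower bound for unknots which
are already level. Such polygons have no locks, so this would require a different
obstruction.
\end{remark}

\end{document}
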